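\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\hat{\widehat}
\newcommand\ep{\varepsilon}
\newcommand\Comp{\mathbb{C}}
\newcommand\Real{\mathbb{R}}
\newcommand\Int{\mathbb{Z}}
\newcommand\rank{\operatorname{rk}}
\newcommand\height{\operatorname{ht}}
\newcommand\ini{\operatorname{in}}
\newcommand\trop{\operatorname{trop}}
\newcommand\dlog{\operatorname{dlog}}

\newenvironment{demo}[1]{\trivlist\item[\hskip\labelsep{\bf #1.}]}{\endtrivlist}

\title{Birational Rowmotion of Finite Order \\ on Arbitrary Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Birational rowmotion is defined on every finite poset, and it is known to have finite order
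on minuscule posets and on a few other families.
In this paper we study the converse problem for arbitrary posets.
We prove that finite order forces every connected component to be graded,
and that finite order survives every change of edge weights which respects
certain four-cycles of the Hasse diagram, called tight squares.
We then classify the posets of finite order among posets without tight squares,
among series-parallel posets, among posets of height two,
and among all posets with generic edge weights.
We also show that a distributive lattice of finite order is planar.
\par
Mathematics Subject Classification (MSC2020): 05E18 (primary), 06A07, 39A36 (secondary)
\end{abstract}

\section{Introduction}

Rowmotion is a permutation of the order ideals of a finite poset $P$
which factors into local involutions, called toggles (see \cite{SW}).
Einstein--Propp \cite{EP} lifted it to a birational map.
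Let $\hat P = P \sqcup \{\hat 0, \hat 1\}$ be $P$ with a new minimum and a new maximum,
and let $S^-(v)$ and $S^+(v)$ be the sets of lower and upper covers of $v$ in $\hat P$.
A \emph{labeling} is a map $x : \hat P \to \Real_{>0}$ with prescribed values
$x_{\hat 1} = A$ and $x_{\hat 0} = B$.
A \emph{weight} $c$ assigns a positive number $c_{uv}$ to each edge $u \lessdot v$
of the Hasse diagram of $\hat P$.
The \emph{toggle} $\tau_v$ at $v \in P$ changes only the label of $v$, by the rule
\begin{equation}
\label{eq:toggle}
x_v \longmapsto \frac{L_v}{x_v U_v},
\qquad
L_v = \sum_{u \in S^-(v)} c_{uv} x_u,
\quad
U_v = \sum_{w \in S^+(v)} \frac{c_{vw}}{x_w}.
\end{equation}
Toggling every element once, from top to bottom, gives a map $\rho^{A,B}_c$.
We omit the superscript when $A=B=1$, and the subscript when $c$ is identically $1$.
Thus $\rho^{A,B}$ is \emph{birational rowmotion}.
The weighted version is a case of the $R$-systems of Galashin--Pylyavskyy \cite{GP1}.

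We call $P$ \emph{periodic} if $\rho^{A,B}$ has finite order for all $A, B>0$.
The main known examples are as follows.

\begin{theorem}
\label{thm:known}
The following posets are periodic.
\begin{enumerate}
\item[(a)]
(Grinberg--Roby \cite{GR1,GR2})
Skeletal posets, products of two chains, and root posets of type $A$.
\item[(b)]
(Okada \cite{Ok}, extending \cite{GR1,GR2})
Minuscule posets.
\item[(c)]
(Johnson--Liu \cite{JL})
Trapezoid posets.
\end{enumerate}
\end{theorem}

The question behind these results is which posets are periodic.
Individual posets, such as the Boolean lattice of rank three, are known to be non-periodic
(see the introduction of \cite{GR3}).
Our aim is to find necessary conditions which hold without any assumption on the shape of $P$.

A poset is \emph{graded} if all its maximal chains have the same length.
Hopkins \cite[Section~1.1]{Ho} records the observation that rowmotion behaves well only on graded posets.
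Our first result proves this at the birational level.

\begin{theorem}
\label{thm:graded}
Every connected component of a periodic poset is graded.
More precisely, if $P$ is connected and not graded,
then $\rho^{A,B}$ has infinite order for all but countably many values of $B/A$.
\end{theorem}

Next we locate the features of a graded poset on which periodicity depends.
Consider two kinds of \emph{squares} in the Hasse diagram of $\hat P$.
\begin{itemize}
\item
A \emph{diamond} is a configuration $z \lessdot u,u' \lessdot v$.
It is \emph{tight} if $v \in P$ and $S^-(v) = \{u,u'\}$, or if $z \in P$ and $S^+(z) = \{u,u'\}$.
A weight is \emph{flat} on it if $c_{zu}c_{uv} = c_{zu'}c_{u'v}$.
\item
A \emph{butterfly} is a configuration $u,u' \lessdot v,v'$.
It is \emph{tight} if $S^-(v) = S^-(v')$ or $S^+(u) = S^+(u')$.
A weight is \emph{flat} on it if $c_{uv}c_{u'v'} = c_{uv'}c_{u'v}$.
\end{itemize}
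A poset is \emph{series-parallel} if it is built from one-element posets
by disjoint unions and ordinal sums.

\begin{theorem}
\label{thm:weights}
Let $P$ be a finite poset.
\begin{enumerate}
\item[(a)]
(deformation)
If $P$ is graded and $\rho^N = 1$, then $\rho_c^N = 1$
for every weight $c$ which is flat on all tight squares.
\item[(b)]
(generic weights)
The map $\rho_c$ has finite order for every weight $c$ if and only if
$P$ has no butterfly and each component of $P$ is graded and series-parallel.
\end{enumerate}
\end{theorem}

These theorems and their proofs lead to the following results on unweighted rowmotion.
A \emph{fence} is a poset without three-element chains whose Hasse diagram is a path.

\begin{theorem}
\label{thm:class}
Let $P$ be a finite connected poset.
\begin{enumerate}
\item[(a)]
(no tight squares)
If $P$ has no tight square, then $P$ is periodic if and only if it is graded and series-parallel.
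\item[(b)]
(series-parallel posets)
If $P$ is series-parallel, then $P$ is periodic if and only if it is graded.
\item[(c)]
(height two)
If the longest chains of $P$ have two elements, then $P$ is periodic if and only if
it is an ordinal sum of two antichains or a fence with four or five elements.
\item[(d)]
(crowns)
Suppose that $P$ has no butterfly, as is the case for lattices.
If $\hat P$ contains distinct elements $z$, $w$, $u_l$, $v_l$ ($l \in \Int/k\Int$, $k \ge 3$) with
$z \lessdot u_l, u_{l+1} \lessdot v_l \lessdot w$ for all $l$, then $P$ is not periodic.
\end{enumerate}
\end{theorem}

Part (a) says that tight squares are the only source of periodicity beyond series-parallel posets.
Part (d) excludes all geometric lattices of rank at least three
and all face lattices of polytopes of dimension at least two.
It also shows that the lattice of order ideals of a poset $Q$ can be periodic only if
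$Q$ has width at most two.
Thus the planarity of the minuscule posets is forced: every periodic distributive lattice is planar.

We do not obtain a complete classification.
Apart from (d), the case of graded posets which have height at least three,
have tight squares, and are not series-parallel remains open.

We use two methods.
The first studies how the eigenvalues of rowmotion at a fixed point vary with parameters.
The description of fixed points as critical points of a superpotential is taken from \cite{GP1}.
The second follows the zeros and poles of the iterates.
It draws on singularity confinement \cite{GRP}, on the factorization of iterates into tau functions
\cite{Hon,GP1}, on Halburd's computation of degrees from singularity patterns \cite{Ha},
and on the use of the logarithmic volume form in \cite{GHK}.
Summing inequalities over a period is also a key step in the classification of
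Zamolodchikov periodic quivers \cite{GP2}.

The paper is organized as follows.
Section~2 contains general facts on weighted rowmotion.
Theorem~\ref{thm:graded} is proved in Section~3, and Theorem~\ref{thm:weights} (b) in Section~4.
In Section~5 we describe the singularities of the iterates and prove Theorem~\ref{thm:weights} (a).
Section~6 contains the proof of Theorem~\ref{thm:class}.

\section{Generalities on weighted rowmotion}

For a labeling $x$, an edge $u \lessdot v$ of $\hat P$ and an element $v \in P$, we put respectively
$$
y_{uv} = c_{uv} \frac{x_u}{x_v},
\qquad
a_v = \sum_{u \lessdot v} y_{uv},
\quad
b_v = \sum_{w \gtrdot v} y_{vw}.
$$
The toggle $\tau_v$ multiplies $x_v$ by $a_v/b_v$, so it exchanges $a_v$ and $b_v$.

Rowmotion acts separately on the components of $P$.
The substitution $x \mapsto 1/x$ turns it into the inverse of rowmotion on the dual poset.
The values $A$ and $B$ can be absorbed into the weights of the edges at $\hat 1$ and $\hat 0$.

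For fixed $N$, the identity $(\rho_c^{A,B})^N = 1$ is a polynomial condition on $A$, $B$ and $c$,
and $\Real_{>0}^m$ is not a countable union of proper algebraic subsets.
Hence if the order is finite for all $(A,B)$, or for all $c$, then a single $N$ works for all of them.

\subsection{Graded posets and ordinal sums}

Let $P$ be graded with ranks $P_1, \dots, P_{h-1}$, and put $P_0 = \{\hat 0\}$, $P_h = \{\hat 1\}$.
The \emph{rank toggle} $\tau_i$ is the product of the toggles at the elements of $P_i$,
and rowmotion is $\tau_1 \circ \dots \circ \tau_{h-1}$.
The $i$th \emph{level} is the set of edges between $P_{i-1}$ and $P_i$,
and the \emph{level sum} $w_i$ is the sum of $y_{uv}$ over this level.
The map $\tau_i$ exchanges $w_i$ and $w_{i+1}$ and fixes the other level sums.

The next lemma uses the homogeneous reduction of Grinberg--Roby \cite{GR1}.

\begin{lemma}
\label{lem:sum}
Let $P = P' \oplus P''$ be graded, and suppose that $c_{uv} = \alpha_u \beta_v$
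for $u$ maximal in $P'$ and $v$ minimal in $P''$.
Give the weights $\alpha_u$ to the edges from $P'$ to $\hat 1$,
and the weights $\beta_v$ to the edges from $\hat 0$ to $P''$.
Then rowmotion has finite order on $P$ if and only if it has finite order on both $P'$ and $P''$.
For a graded poset, finiteness of the order does not depend on $A$ and $B$.
\end{lemma}

\begin{demo}{Proof}
Call two labelings \emph{similar} if their ratio is constant on each rank.
By (\ref{eq:toggle}), rank toggles act on similarity classes, independently of $A$ and $B$.
Given $B$, a labeling is determined by its class and its level sums, and the level sums are only permuted.
So rowmotion has finite order if and only if it has finite order on classes.
For $u$ maximal in $P'$, the sum $U_u$ is $\alpha_u$ times a quantity independent of $u$, and dually for $P''$.
Hence the action on classes for $P$ is the product of those for $P'$ and $P''$.
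\qed
\end{demo}

\begin{prop}
\label{prop:SP}
If every component of $P$ is graded and series-parallel, then $P$ is periodic.
If in addition $P$ has no butterfly, then $\rho_c$ has finite order for every $c$.
\end{prop}

\begin{demo}{Proof}
We use induction on $\#P$, and may assume that $P$ is connected with $\#P \ge 2$.
Then $P = P' \oplus P''$ with $P'$ and $P''$ graded and series-parallel,
and Lemma~\ref{lem:sum} applies to $c=1$.
If there is no butterfly, then $P'$ has a single maximal element or $P''$ has a single minimal element,
so the lemma applies to every $c$.
\qed
\end{demo}

\subsection{Linearization at a fixed point}

The function $W = \sum_{u \lessdot v} y_{uv}$ has compact sublevel sets in $\Real_{>0}^P$,
because every element lies on a chain from $\hat 0$ to $\hat 1$.
Since $x_v \, \partial W/\partial x_v = b_v - a_v$,
a point where $W$ is minimal satisfies $a_v = b_v$ for all $v \in P$.
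We call a labeling with this property \emph{balanced}.
It is fixed by all toggles, and its $y$ is a positive flow from $\hat 0$ to $\hat 1$.
For a balanced labeling and $\theta \in \Real$, define a Hermitian form on $\Comp^P$ by
$$
Q_\theta(f)
 =
2 \cos\theta \sum_{v \in P} a_v |f_v|^2
 - 2 \sum_{u \lessdot v \text{ in } P} y_{uv} \operatorname{Re} \left( e^{i\theta} \overline{f_u} f_v \right).
$$
Let $M$ be the symmetric $P \times P$ matrix with entries $y_{uv}/\sqrt{a_u a_v}$
on the edges of $P$ and $0$ elsewhere.

\begin{lemma}
\label{lem:spectrum}
Suppose that $(\rho^{A,B}_c)^N = 1$, and fix a balanced labeling.
\begin{enumerate}
\item[(a)]
If $Q_\theta$ is degenerate, then $\theta \in (\pi/N) \Int$.
\item[(b)]
If $P$ is graded, then all eigenvalues of $M$ lie in the finite set $\{ 2\cos(k\pi/N) : k \in \Int \}$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
(a)
In the coordinates $\log x_v$, the derivative $f \mapsto f'$ of rowmotion at the fixed point
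is determined by the triangular system
$$
a_v (f_v + f'_v) = \sum_{u \lessdot v} y_{uv} f_u + \sum_{w \gtrdot v} y_{vw} f'_w,
$$
where $f$ and $f'$ vanish at $\hat 0$ and $\hat 1$.
A vector $f$ is in the kernel of $Q_\theta$ exactly when $f' = e^{2i\theta} f$ solves this system.
So $e^{2i\theta}$ is an $N$th root of unity.

(b)
The matrix $M/2$ is similar to a substochastic matrix, so each eigenvalue of $M$ has the form $2\cos\theta$.
The substitution $f_v = e^{-i\theta \rank(v)} g_v/\sqrt{a_v}$ turns $Q_\theta$
into the form with matrix $2\cos\theta - M$. Now apply (a).
\qed
\end{demo}

\section{Gradedness}

We show that on a connected non-graded poset one eigenvalue approaches a limit as $B/A \to 0$
without reaching it.

\begin{demo}{Proof of Theorem~\ref{thm:graded}}
Let $P$ be connected and not graded. By rescaling we may take $A=1$.
For each $N$, the identity $(\rho^{1,B})^N = 1$ holds either for finitely many $B$ or for all $B$.
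We assume that it holds for all $B$ and derive a contradiction.

Let $n$ be the largest number of elements in a chain of $P$, and put $\theta_0 = \pi/(n+1)$.
Call a maximal chain of $P$ \emph{long} if it has $n$ elements, and \emph{short} otherwise.
We regard maximal chains also as paths from $\hat 0$ to $\hat 1$.
At a point where $W$ is minimal, put
$$
\varphi_C = \prod_{e \text{ edge of } C} y_e \Big/ \prod_{v \in C \cap P} a_v > 0 .
$$
Since $y$ is a flow, we have $y_e = \sum_{C \ni e} \varphi_C$ and $a_v = \sum_{C \ni v} \varphi_C$.
Hence $Q_\theta = \sum_C \varphi_C Q^C_\theta$, where for $C = (v_1 \lessdot \dots \lessdot v_m)$
$$
Q^C_\theta(f) = 2\cos\theta \sum_{k=1}^m |g_k|^2 - 2 \sum_{k=1}^{m-1} \operatorname{Re}(\overline{g_k} g_{k+1}),
\qquad
g_k = e^{ik\theta} f_{v_k}.
$$
The largest eigenvalue of a path with $m$ vertices is $2\cos(\pi/(m+1))$.
It is simple, with eigenvector $(\sin(k\pi/(m+1)))_k$.

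First we show that $Q_{\theta_0}$ is positive definite.
The form $Q^C_{\theta_0}$ is positive definite on $\Comp^C$ if $C$ is short.
If $C$ is long, it is positive semidefinite and its kernel is spanned by a nowhere vanishing vector.
So if $Q_{\theta_0}(f) = 0$, then $f$ vanishes on every short chain,
and on every maximal chain on which it has a zero.
As $P$ is connected and has a short chain, $f = 0$.

Next take $B = \ep^{n+1}$ with $0<\ep<1$, and let $E$ be the number of edges of $\hat P$.
Let $\height(v)$ be the largest number of elements in a chain of $P$ with top $v$.
The labeling $x_v = \ep^{n+1-\height(v)}$ has $y_e \le \ep$ on every edge.
So at the minimum of $W$ we have $y_e \le E\ep$ for all $e$.
The product of the $y_e$ along any maximal chain is $\ep^{n+1}$.
On a long chain this gives $y_e \ge E^{-n} \ep$, and hence $\sum_C \varphi_C \ge E^{-n}\ep$.
A short chain has at most $n$ edges, so it satisfies
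$\varphi_C \le \min_{e \in C} y_e \le \ep^{1+1/n}$.
Thus the share of the short chains in $\sum_C \varphi_C$ tends to $0$ with $\ep$.

Choose $\theta_1 \in (\theta_0, \pi)$ such that the open interval $(\theta_0, \theta_1)$
contains no multiple of $\pi/N$, and put
$f_v = e^{-i\theta_1 \height(v)} \sin(\theta_0 \height(v))$.
On a long chain $\height(v_k) = k$, so
$$
Q^C_{\theta_1}(f) = (n+1)(\cos\theta_1 - \cos\theta_0) < 0 .
$$
On short chains $Q^C_{\theta_1}(f)$ does not depend on $\ep$.
Therefore $Q_{\theta_1}(f) < 0$ for small $\ep$.
By continuity $Q_\theta$ is degenerate for some $\theta \in (\theta_0,\theta_1)$,
contrary to Lemma~\ref{lem:spectrum} (a).
\qed
\end{demo}

\section{Generic weights}

In this section we prove Theorem~\ref{thm:weights} (b).
A \emph{crossing} is a pair $z < v$ in $P$ together with elements $z^+ \gtrdot z$ and $v^- \lessdot v$
such that $z^+ \not\le v$ and $v^- \not\ge z$.
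It plays the role of the Wheatstone bridge in Duffin's theorem on series-parallel networks \cite{Du}.

\begin{lemma}
\label{lem:crossing}
If $P$ has a butterfly or is not series-parallel, then it has a crossing.
\end{lemma}

\begin{demo}{Proof}
A butterfly $u,u' \lessdot v,v'$ gives the crossing $u<v$ with $z^+ = v'$ and $v^- = u'$.
A poset which is not series-parallel contains elements $\alpha < \gamma > \beta < \delta$
with no other relations among them \cite{VTL}.
Choose $z \ge \beta$ maximal subject to $z \le \gamma$ and $z \le \delta$.
Then choose $v \le \gamma$ minimal subject to $v \ge z$ and $v \ge \alpha$.
We have $z < \delta$, $\alpha < v$ and $z < v$.
Any $z^+ \gtrdot z$ with $z^+ \le \delta$ and any $v^- \lessdot v$ with $v^- \ge \alpha$ complete a crossing.
\qed
\end{demo}

An \emph{ear decomposition} of $\hat P$ is a partition of its edges into saturated chains $R_0, R_1, \dots$
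such that $R_0$ runs from $\hat 0$ to $\hat 1$,
and each later $R_i$ meets $R_0 \cup \dots \cup R_{i-1}$ exactly in its two endpoints.
A partial decomposition can always be completed:
take an unused edge and extend it in both directions until it meets the part already constructed.

\begin{lemma}
\label{lem:ears}
Let $P$ be graded with $\rho_c^N = 1$ for all $c$.
Then the multiset
$$
\bigcup_i \, \{ 2\cos(k\pi/\ell_i) : 1 \le k \le \ell_i - 1 \},
$$
where $\ell_i$ is the number of edges of $R_i$, is the same for all ear decompositions.
\end{lemma}

\begin{demo}{Proof}
Every positive flow $y$ comes from a balanced labeling, namely $x = 1$ with the weight $c = y$.
The positive flows form a connected set, so by Lemma~\ref{lem:spectrum} (b)
the spectrum of $M$ does not depend on $y$.

Let $C_i$ be a path from $\hat 0$ to $\hat 1$ in $R_0 \cup \dots \cup R_i$ which contains $R_i$,
and let $y$ be the flow which sends $\ep^i$ along $C_i$ for each $i$.
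Then $y_e$ and $a_v$ are $\ep^i(1+O(\ep))$ for the edges $e$ and the interior vertices $v$ of $R_i$.
As $\ep \to 0$, the entry of $M$ on an edge of $R_i$ tends to $1$ if both ends are interior to $R_i$,
and to $0$ otherwise.
So $M$ tends to the adjacency matrix of a disjoint union of paths with $\ell_i - 1$ vertices.
Its spectrum is the multiset in the statement.
\qed
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:weights} (b)}
The condition is sufficient by Proposition~\ref{prop:SP}.
Conversely, let $P$ be connected with $\rho_c^N = 1$ for all $c$.
Then $P$ is periodic, so it is graded by Theorem~\ref{thm:graded}.
By Lemma~\ref{lem:crossing} it suffices to exclude a crossing $(z,v,z^+,v^-)$.

Let $C$ be a maximal chain of $\hat P$ through $z$ and $v$.
Let $R$ be a saturated chain which goes up from $z$ through $z^+$ until it first meets $C$, say at $t$.
Let $R'$ be one which goes down from $v$ through $v^-$ until it first meets $C$, say at $s$.
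The definition of a crossing gives $s < z < v < t$, and shows that $R$ and $R'$ are disjoint.

We decompose $C \cup R \cup R'$ into ears in two ways.
The first is $C$, $R$, $R'$, with lengths
$$
h, \quad \rank(t) - \rank(z), \quad \rank(v) - \rank(s).
$$
The second starts with $C$ rerouted through $R'$,
continues with the segment of $C$ from $s$ to $z$ followed by $R$,
and ends with the segment of $C$ from $z$ to $v$. Its lengths are
$$
h, \quad \ell := \rank(t) - \rank(s), \quad \rank(v) - \rank(z).
$$
Complete both by the same further ears.
Since $\ell$ exceeds the other three differences,
the number $2\cos(\pi/\ell)$ occurs once more for the second decomposition than for the first.
This contradicts Lemma~\ref{lem:ears}.
\qed
\end{demo}

\section{Singularities and deformation of weights}

Throughout this section $P$ is graded, $A=B=1$, and $c$ is a weight.

\subsection{Local properties}

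Regard the labels $x_v$ ($v \in P$) as indeterminates.
Let $\mathcal{R} = \Comp[x_v^{\pm1}]$ and let $K$ be its field of fractions.
A \emph{state} is a $K$-valued labeling $F$ obtained from $x$ by finitely many rank toggles.
The values $F(v)$ freely generate $K$, so they are coordinates on a torus.
By (\ref{eq:toggle}), the form $\Omega = \bigwedge_{v \in P} \dlog F(v)$ is the same for all states, up to sign.

A \emph{place} is the order of vanishing $\nu : K^\times \to \Int$
along an irreducible hypersurface in the torus of some state.
For example, every prime of $\mathcal{R}$ gives a place.

Fix a place $\nu$ and a state $F$, and put $p(v) = \nu(F(v))$.
Grade the Laurent polynomials in new variables $X_v$ ($v \in P$) by $\deg X_v = p(v)$,
and put $X_{\hat 0} = X_{\hat 1} = 1$.
For $g \neq 0$, let $m(g)$ be the lowest degree occurring in $g$ and $\ini(g)$ the part of that degree.
Then $\nu(g(F)) \ge m(g)$, and we say that $g$ \emph{cancels} if the inequality is strict.
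We say that $g$ \emph{involves} $v$ if the exponent of $X_v$ is not the same in all terms of $g$.

\begin{lemma}
\label{lem:relation}
There is a homogeneous Laurent polynomial $f$, irreducible or zero, with the following properties.
\begin{enumerate}
\item[(a)]
$g$ cancels if and only if $f$ divides $\ini(g)$.
\item[(b)]
If $\ini(g)$ is squarefree, then $\nu(g(F)) \le m(g)+1$.
\item[(c)]
If $p = 0$, then $\nu$ is the order of vanishing along $f = 0$ in the torus of $F$.
\item[(d)]
If $f \neq 0$ involves no element of $P_i$, then the state $\tau_i F$ has the same polynomial $f$.
\end{enumerate}
We call $f$, which is unique up to a unit, the \emph{relation} of $F$ at $\nu$.
\end{lemma}

\begin{demo}{Proof}
Send $X_v$ to the leading term of $F(v)$ in the associated graded ring of $\nu$.
The kernel is a homogeneous prime ideal $\mathfrak p$, and $g$ cancels if and only if $\ini(g) \in \mathfrak p$.

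Let $g_1, \dots, g_r$ be Laurent polynomials such that the matrix
$(X_v \, \partial \ini(g_j)/\partial X_v)$ has an $r \times r$ minor outside $\mathfrak p$,
with column set $J$. Let $\Delta$ be the corresponding minor for the $g_j$ themselves.
Then $\nu(\Delta(F)) = \sum_j m(g_j)$ and
$$
\bigwedge_{j} \dlog g_j(F) \wedge \bigwedge_{v \notin J} \dlog F(v)
 =
\pm \frac{\Delta(F)}{g_1(F) \cdots g_r(F)} \, \Omega .
$$
The left side is a wedge product of logarithmic differentials, so it has at most a simple pole at $\nu$.
The form $\Omega$ has neither a zero nor a pole there. Therefore
$$
\sum_{j=1}^r \left( \nu(g_j(F)) - m(g_j) \right) \le 1 .
$$
If $\mathfrak p$ has height $r$, the Jacobian criterion provides such $g_1, \dots, g_r$
among its homogeneous generators. Hence $r \le 1$ and $\mathfrak p = (f)$, which is (a).
If $f$ divides $\ini(g)$ exactly once, then some logarithmic derivative of $\ini(g)$ lies outside $(f)$,
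and the case $r=1$ of the inequality gives (b).

If $p=0$, then $f \neq 0$ because $\nu$ is nontrivial.
The valuation ring of $\nu$ dominates the discrete valuation ring obtained by localizing at $(f)$,
so they are equal. This is (c).
In (d) we may take $f$ free of the variables of rank $i$, and then $f$ also cancels in $\tau_i F$.
\qed
\end{demo}

Call an edge $u \lessdot v$ \emph{negative} if $p(u) < p(v)$,
and a level \emph{negative} if it contains a negative edge.

\begin{lemma}
\label{lem:negative}
\begin{enumerate}
\item[(a)]
If a maximal chain of $\hat P$ has no negative edge, then $p$ vanishes on it.
\item[(b)]
Every negative edge $u \lessdot v$ has $p(v) = p(u)+1$.
For each negative level, $f$ divides the sum of $c_{uv} X_u/X_v$ over its negative edges.
\item[(c)]
Suppose that $f$ involves exactly the elements of a subset $S \subset P_j$.
Then the set of negative edges is $(Z \times S) \cup (S \times T)$
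for some $Z \subset P_{j-1}$ and $T \subset P_{j+1}$.
Up to a unit, $f = \sum_{u \in S} c_{uv} X_u$ for each $v \in T$,
and $f = \sum_{u \in S} c_{zu}/X_u$ for each $z \in Z$.
\item[(d)]
If more than one level is negative, then the hypothesis of (c) holds with $\#S = 2$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
Part (a) holds because $p(\hat 0) = p(\hat 1) = 0$.

Every level sum of $F$ is a level sum of every other state, so $\nu(w_i) \ge 0$.
The polynomial $\ini(w_i)$ is a bilinear form in the $X_u$ and the $1/X_v$.
If its matrix has rank at least two, it is irreducible and involves both ranks.
Otherwise its support is complete bipartite and it is a product of two linear forms, one for each rank.
In both cases it is squarefree.
By Lemma~\ref{lem:relation}, $m(w_i) \ge -1$, and equality forces $w_i$ to cancel.
This proves (b) and (c).

If two levels are negative, then $f$ involves only their common rank.
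Sums $\sum_{u \in S} \alpha_u X_u$ and $\sum_{u \in S} \beta_u/X_u$
cannot agree up to a unit when $\#S \ge 3$. This proves (d).
\qed
\end{demo}

\subsection{Singularity patterns}

Write the iterates of rowmotion as one sequence of rank toggles,
and let $F^0 = x, F^1, F^2, \dots$ be the resulting states.
If $F^{t+1} = \tau_i F^t$, the \emph{forms at time $t$} are the Laurent polynomials
$L_v$ and $U_v$ ($v \in P_i$) with at least two terms, taken up to scalars.
When $c$ is flat on tight butterflies, they are indexed by the sets $S^\pm(v)$, independently of $c$.

For a form $H$ at time $s$, let $\nu_{H,s}$ be the place given by $H = 0$ in the torus of $F^s$.
Write $p^t$ and $f^t$ for the vector $p$ and the relation of $F^t$ at this place.
Then $p^s = 0$ and $p^{s+1} \neq 0$.
We call $(H,s)$ \emph{active at time $t$} if $t>s$ and $p^{s+1}, \dots, p^t$ are all nonzero.

\begin{prop}
\label{prop:pattern}
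The following data are the same for all weights which are flat on the tight squares:
the times $t$ at which $(H,s)$ is active and, for these $t$,
the vector $p^t$ and the numbers $\nu_{H,s}(H'(F^t))$ for the forms $H'$ at time $t$.
\end{prop}

\begin{demo}{Proof}
The \emph{shape} of a Laurent polynomial is its set of exponent vectors, up to translation.
We show by induction on $t$ that $p^t$ and the shape of $f^t$ do not depend on the weight.
This is clear for $t = s+1$, where $f^{s+1} = H$.
Assume it for an active time $t$, and let $F^{t+1} = \tau_i F^t$.

\emph{Step 1: a form at time $t$ cancels if and only if its initial part has the shape of $f^t$.}
The condition is necessary, since an initial part is irreducible or a unit.
For the converse we may assume by duality that the form is $L_v$.
Let $S \subset P_{i-1}$ be the set involved in $\ini(L_v)$,
and take $Z$ and $T$ as in Lemma~\ref{lem:negative} (c). They are not both empty.
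We must show that $\ini(L_v) = f^t$ up to a unit. This is clear if $v \in T$, so let $v \notin T$.

We claim that $S^-(v) = S$.
If $u'' \in S^-(v) \setminus S$ and $u \in S$, then $p(u'') > p(u) \ge p(v)$.
But a maximal chain through $u''$ and $v$ avoids $S$, so $p(u'') = p(v) = 0$, a contradiction.

If there is an element $z \in Z$, then comparison of shapes gives $S = \{u,u'\}$.
The diamond $z \lessdot u,u' \lessdot v$ is tight,
and its flatness says that $L_v$ and $c_{zu}/X_u + c_{zu'}/X_{u'}$ agree up to a unit.

If $Z$ is empty, take $v_0 \in T$.
A maximal chain through $u \in S$ and $v$ has no negative edge, so $p(u) = 0$ and $p(v_0) = 1$.
Hence every maximal chain through $v_0$ has a negative edge, that is, $S^-(v_0) = S$.
The butterflies with tops $v$ and $v_0$ are tight, so $L_v$ is proportional to $L_{v_0} = f^t$.

By Step~1 and Lemma~\ref{lem:relation} (b), the orders of the forms at time $t$ do not depend on the weight.
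So neither does $p^{t+1}$.

\emph{Step 2: if $p^{t+1} \neq 0$, the shape of $f^{t+1}$ does not depend on the weight.}
We now use the negative edges of $p^{t+1}$.
If two levels are negative, the shape is given by Lemma~\ref{lem:negative} (d).
Suppose that only one level is negative, and let $g$ be the sum in Lemma~\ref{lem:negative} (b).
If the negative edges do not form a complete bipartite graph, then $g$ is irreducible and $f^{t+1} = g$.

Suppose that they form $S \times T$.
If $v \in T$ has a lower cover outside $S$, then $p(v) = 0$ by Lemma~\ref{lem:negative} (a).
If $u \in S$ has an upper cover outside $T$, then $p(u) = 0$.
These cannot both occur, so all butterflies in $S \times T$ are tight.
Hence $g$ is the product of a linear form on $S$ and one on $T$, and $f^{t+1}$ is one of them.
If $f^t$ involves no element of $P_i$, then $f^{t+1} = f^t$ by Lemma~\ref{lem:relation} (d).
Otherwise the same lemma, applied to $F^{t+1}$, shows that $f^{t+1}$ is the factor which involves $P_i$.
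\qed
\end{demo}

\subsection{Deformation of weights}

For $g \in K^\times$ and $\xi \in \Int^P$, let $\trop g(\xi)$ be the order of $g$
for the monomial valuation which gives $x_v$ the value $\xi_v$.
The operation $\trop$ turns products into sums,
and an element of $\mathcal R$ is a unit if and only if its $\trop$ is linear.
The functions $F^t(v)$ and $H(F^t)$ are subtraction-free,
so their tropicalizations do not depend on the weight.

\begin{demo}{Proof of Theorem~\ref{thm:weights} (a)}
If $\nu_{H,s}$ is given by a prime of $\mathcal R$, let $\pi_{H,s}$ be this prime.
Otherwise put $\pi_{H,s} = 1$.

Consider the place of any prime of $\mathcal R$, and a time $t$.
If $p^t \neq 0$, let $s<t$ be the last time with $p^s = 0$.
Some form $H$ at time $s$ cancels, so by Lemma~\ref{lem:relation} (c) the place is $\nu_{H,s}$.
This is the only pair active at $t$ which gives this place.
If $p^t = 0$, then a form $H$ at time $t$ has order $1$ if the place is $\nu_{H,t}$, and order $0$ otherwise.
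Hence, up to units of $\mathcal R$,
\begin{equation}
\label{eq:factor}
F^t(v) = \prod \pi_{H',s}^{\,\nu_{H',s}(F^t(v))},
\qquad
H(F^t) = \pi_{H,t} \prod \pi_{H',s}^{\,\nu_{H',s}(H(F^t))},
\end{equation}
where the products run over the pairs $(H',s)$ active at $t$.

By Proposition~\ref{prop:pattern}, the index sets and exponents in (\ref{eq:factor})
are the same for $c$ as for the weight $1$.
The second formula and induction on $t$ show that $\trop \pi_{H,t}$ is the same for both weights,
up to a linear function.
In particular $\pi_{H,t} = 1$ holds for one of them if and only if it holds for the other.

Let $t = N(h-1)$, the time at which $N$ applications of rowmotion are complete.
For the weight $1$ we have $F^t = x$, so $\pi_{H',s} = 1$ for all pairs active at $t$.
The same is then true for $c$.
Thus $F^t(v)$ is a unit with the same tropicalization as $x_v$,
that is, $F^t(v) = \lambda_v x_v$ with a constant $\lambda_v$.
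Since $\rho_c$ has a positive fixed point, $\lambda_v = 1$.
\qed
\end{demo}

\section{Classification results}

\begin{demo}{Proof of Theorem~\ref{thm:class} (a) and (b)}
Part (b) and the sufficiency in (a) follow from Theorem~\ref{thm:graded} and Proposition~\ref{prop:SP}.
Let $P$ be connected and periodic without tight squares.
It is graded by Theorem~\ref{thm:graded}, so every $\rho_c$ has finite order by Theorem~\ref{thm:weights} (a).
By Theorem~\ref{thm:weights} (b) it is series-parallel.
\qed
\end{demo}

For (c) and (d) we multiply a suitable function over a period and apply the following observation.
From now on $A=B=1$, and $c=1$ unless stated otherwise.

\begin{lemma}
\label{lem:zero}
If $G \in K$ satisfies $G \ge 1$ on $\Real_{>0}^P$ and is unbounded there,
then $G$ vanishes along some prime of $\mathcal R$.
\end{lemma}

\begin{demo}{Proof}
Otherwise $1/G$ is a Laurent polynomial bounded on $\Real_{>0}^P$.
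Then its Newton polytope has no nonzero vertex, so it is constant.
\qed
\end{demo}

\subsection{Crowns}

\begin{demo}{Proof of Theorem~\ref{thm:class} (d)}
Suppose that $P$ is periodic. Then it is graded, say with $u_l \in P_j$ and $v_l \in P_{j+1}$.
These two ranks are toggled alternately.
Number the successive labelings of $P_j$ by even $t$ and those of $P_{j+1}$ by odd $t$,
so that the labelings $t$ and $t+1$ occur together in some state.
Evaluating at the labeling $t$, put
$$
G_t = \prod_l \frac{L_{v_l}^2}{x_{u_l} x_{u_{l+1}}} \quad (t \text{ even}),
\qquad
G_t = \prod_l U_{u_l}^2 \, x_{v_{l-1}} x_{v_l} \quad (t \text{ odd}).
$$
Each $G_t$ is at least $1$ and unbounded.
Fix the place $\nu$ of a prime of $\mathcal R$, and put $g_t = \nu(G_t)$.
By Lemma~\ref{lem:zero}, we obtain a contradiction if we show that $\sum_t g_t \le 0$ over a period.

Let $t$ be even.
Since there is no butterfly, the number $\kappa$ of the $L_{v_l}$ which cancel is $0$ or $1$, and
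$$
g_t \le 2\kappa - \sum_l |p(u_l) - p(u_{l+1})| .
$$
The last sum is $0$ or at least $2$. The dual statement holds for odd $t$.
Call $t$ \emph{special} if $g_t > 0$.
As $g_t \le 2$, it suffices to prove the following claim:
\emph{a special time $t$ has a neighbor $t' = t \pm 1$ such that $g_{t'} \le -2$
and the other neighbor of $t'$ is not special.}

By duality let $t$ be even.
Then $p$ is constant on the $u_l$, some $L_{v}$ with $v = v_i$ cancels,
and the set $S$ involved in $\ini(L_v)$ contains $u_i$ and $u_{i+1}$.
In every state containing the labeling $t$ the relation is $\ini(L_v)$,
and we use $Z$ and $T$ from Lemma~\ref{lem:negative} (c).
The absence of butterflies gives $Z \subset \{z\}$ and $T \subset \{v\}$,
and shows that $v$ does not cover $u_{i+2}$.
If $Z = \{z\}$, then $z \lessdot u_{i+2}$ would be negative as well, although $u_{i+2} \notin S$.
So $Z$ is empty.

Consider the two states before and after the toggle of $P_{j+1}$ which uses the labeling $t$.
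They cannot both have $p = 0$, because $L_v$ cancels and $U_v$ does not.
So one of them has $T = \{v\}$. Let $t'$ be its labeling of $P_{j+1}$.
In any state containing the labelings $t$ and $t'$, we have $p = 0$ on all maximal chains avoiding $v$,
and $p(v) = 1$.
No $U_{u_l}$ cancels there, so $g_{t'} \le -2$.
No $L_{u_l}$ cancels either, so toggling $P_j$ gives $p(u_i) = 1$ and $p(u_{i+2}) = 0$.
Hence the other neighbor of $t'$ is not special.
\qed
\end{demo}

\subsection{Posets of height two}

Let $P$ be connected with ranks $P_1$ and $P_2$, of sizes $n_1$ and $n_2$.
By duality we may assume that $n_1 \ge n_2$.
We regard $P$ as a bipartite graph and write $\Gamma(D)$ for the set of neighbors of $D \subset P$.
Two vertices are \emph{twins} if they have the same neighbors.
Let $\mathcal G_1$ be the graph on $P_1$ whose edges are the two-element sets of the form $\Gamma(v)$,
and define $\mathcal G_2$ on $P_2$ in the same way.

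\begin{lemma}
\label{lem:connected}
If $P$ is periodic and not complete bipartite, then $\mathcal G_1$ and $\mathcal G_2$ are connected.
\end{lemma}

\begin{demo}{Proof}
By duality it suffices to treat $\mathcal G_1$.
Let $I$ be a nonempty proper union of its components. We claim that $\Gamma(I) = P_2$.

Give the edge $\hat 0 \lessdot u$ the weight $c_u = \lambda \ge 1$ for $u \in I$ and $c_u = 1$ otherwise,
and give all other edges the weight $1$.
This weight is flat on the tight squares, so $\rho_c^N = 1$ with $N$ independent of $\lambda$.
At a balanced labeling we have $a_u = c_u/x_u$ for $u \in P_1$ and $a_v = x_v$ for $v \in P_2$.
So on every edge $u \lessdot v$ of $P$,
\begin{equation}
\label{eq:two}
c_u = y_{uv} a_u a_v,
\qquad
y_{uv} \le \min\{a_u, a_v\}.
\end{equation}
On the vector $(\sqrt{a_i}\, g_i)_{i \in P}$, the quadratic form of $1-M$ takes the value
$\sum_{u \lessdot v} y_{uv}(g_u - g_v)^2$, where the sum runs over the edges of $P$.
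This vanishes only for constant $g$.
By Lemma~\ref{lem:spectrum} (b) there is $\delta > 0$, independent of $\lambda$, such that
\begin{equation}
\label{eq:gap}
\sum_{u \lessdot v} y_{uv}(g_u - g_v)^2 \ge \delta \min_{r \in \Real} \sum_{i \in P} a_i (g_i - r)^2 .
\end{equation}

Suppose that $Y = P_2 \setminus \Gamma(I)$ is nonempty. Put $J = Y \cup \Gamma(Y)$, and let $\lambda \to \infty$.
Every vertex $i$ lies on an edge of $P$ with $y \ge a_i/\#P$.
So (\ref{eq:two}) gives $a_i = O(\lambda^{1/3})$ for all $i$, and $a_i = O(1)$ for $i \in J$.
It also gives $c_u \le a_u^2 a_v$ and $c_u \le a_u a_v^2$.
Hence $a_v \to \infty$ for $v \in \Gamma(I)$, and $a_i$ is bounded away from $0$ for $i \in J$.
An edge leaving $J$ joins some $u \in \Gamma(Y)$ to some $v \in \Gamma(I)$,
so it has $y_{uv} = 1/(a_u a_v) \to 0$.
The indicator function of $J$ now violates (\ref{eq:gap}). This proves the claim.

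Suppose that $\mathcal G_1$ is disconnected.
By the claim, every $v \in P_2$ has a neighbor in every component.
So $\mathcal G_1$ has no edges and $P$ is complete bipartite.
\qed
\end{demo}

\begin{lemma}
\label{lem:count}
Suppose that $\mathcal G_1$ and $\mathcal G_2$ are connected and that $P$ is not complete bipartite.
Then either $P$ is a fence, or $n_1 = n_2 \ge 3$ and $P$ has no leaves.
In both cases $P$ has no twins, and $\sigma(D) := \#\Gamma(D) - \#D \ge 0$
for every proper subset $D$ of a rank.
\end{lemma}

\begin{demo}{Proof}
Spanning trees of $\mathcal G_1$ and $\mathcal G_2$ give $n_1 - 1$ vertices in $P_2$ and $n_2 - 1$ in $P_1$
of degree two, no two of which are twins. Hence $n_1 \le n_2+1$.
If $n_1 = n_2+1$, then there are $2n_2$ edges.
So the two remaining vertices of $P_1$ are leaves, and $P$ is a fence.
If $n_1 = n_2$, then one vertex remains in each rank, and these two have the same degree $d$.
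For $d=1$ we get a fence, and for $d=2$ a cycle of length at least six.
For $d \ge 3$ there are clearly no leaves or twins.
The fences have at least four vertices, so they have no twins either.

For the last assertion, root the spanning tree outside $D$.
The edges from the elements of $D$ toward the root correspond to distinct elements of $\Gamma(D)$.
\qed
\end{demo}

\begin{prop}
\label{prop:two}
In the situation of Lemma~\ref{lem:count}, if $n_2 \ge 3$ then $P$ is not periodic.
\end{prop}

\begin{demo}{Proof}
Put $z_i = x_i$ on $P_1$ and $z_i = 1/x_i$ on $P_2$. Then every toggle reads
$$
z_i \longmapsto \frac{1}{z_i H_i},
\qquad
H_i = \sum_{j \in \Gamma(i)} z_j .
$$
The middle level sum is $\sum z_i z_j$ over the edges of $P$.
The other level adjacent to a rank $V$, which we call its \emph{outer level}, has sum $\sum_{i \in V} 1/z_i$.

Suppose that $\rho^N = 1$, and let a bar denote the product of the $N$ values of a quantity during a period.
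Then $\overline{z}_i^{\,2}\, \overline{H}_i = 1$. So for each edge $\{i,j\}$ of $P$,
$$
(\overline z_i \overline z_j)^{-3} = (\overline H_i/\overline z_j)(\overline H_j/\overline z_i)
$$
is at least $1$ and unbounded.
The same then holds for $G = \prod_{i \in P} \overline z_i^{\,-1}$.
Indeed, if $n_1 = n_2$, then $P$ has a perfect matching by Hall's theorem.
If $P$ is a fence with consecutive vertices $1, \dots, n$, then
$\overline z_1^{\,2} \overline z_2 = \overline z_n^{\,2} \overline z_{n-1} = 1$ gives
$G^2 = \prod_{i=2}^{n-2} (\overline z_i \overline z_{i+1})^{-1}$.

Fix the place $\nu$ of a prime of $\mathcal R$.
For each state put $q_i = \nu(z_i)$ and $e = \sum_i q_i$.
The sum of $e$ over the $2N$ states of a period is $-2\nu(G)$.
By Lemma~\ref{lem:zero}, we obtain a contradiction if we show that this sum is nonnegative.

Since $n_2 \ge 3$, the level sums are irreducible and none of them is an $H_i$ up to a unit.
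If the prime is a level sum, then no $H_i$ ever cancels, and $q = 0$ in all states.
So we may assume that all level sums have order $0$.
In particular $q$ is never $-1$ on a whole rank.
By Lemma~\ref{lem:negative}, a state with $q \neq 0$ is of one of three kinds.

\emph{Middle states: only the middle level is negative.}
Here $q = -1$ on a nonempty independent set $D$, and $q=0$ elsewhere.
Let $V$ and $V'$ be the two ranks, and toggle $V$.
If some $H_i$ with $i \in V$ cancels, then the edges meeting $D$ form a complete bipartite graph
with at least two vertices in $V'$.
As there are no twins, this happens exactly when $D = \{i\}$, and then the new state has $q = 0$.
Otherwise the new state has $q = 1$ on $(D \cap V) \sqcup \Gamma(D \cap V')$,
$q = -1$ on $D \cap V'$, and $q = 0$ elsewhere. So it has
$$
e = \#(D \cap V) + \sigma(D \cap V').
$$

\emph{Outer states: only the outer level of a rank $V$ is negative.}
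Here $q \in \{0,1\}$ on $V$ and $q \in \{-1,0\}$ on $V'$.
The relation involves only $V$, so nothing cancels when $V$ is toggled, and the result is a middle state.
The nonzero neighbors of a middle state, computed above, are outer states of this kind.

Group each middle state with its nonzero neighbors.
Every middle or outer state lies in exactly one group.
If $\#D \ge 2$, the total of $e$ over the group is $\sigma(D \cap P_1) + \sigma(D \cap P_2) \ge 0$.
If $D = \{i\}$, then $i$ is not a leaf by Lemma~\ref{lem:negative} (b), and the total is $\sigma(D) - 1 \ge 0$.

\emph{Double states: the middle level and the outer level of $V$ are negative.}
By Lemma~\ref{lem:negative} and the absence of twins, there is a vertex $i \in V'$ with
$\Gamma(i) = \{j,k\}$, $q_i = -2$ and $q_j = q_k = 1$.
Every other vertex has $q = 0$, except that a leaf adjacent to $j$ or $k$ may have $q = -1$.
So $e = 0$ unless $P$ is a fence, which has $n \ge 6$ vertices, and up to reflection
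$$
(q_1, q_2, q_3, q_4, q_5, \dots) = (-1, 1, -2, 1, 0, \dots).
$$
This state has $e = -1$.
When $V'$ is toggled, $H_3$ cancels, and we get the outer state $(0,1,0,1,0,\dots)$.
It belongs to a group with $D = \{2,4\}$, whose total is $\sigma(D) = 1$.
Such a group contains only one outer state for the rank $V$,
so it is reached from at most one double state.

Hence the sum of $e$ over a period is nonnegative.
\qed
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:class} (c)}
Let $P$ be periodic and not complete bipartite.
By Lemmas~\ref{lem:connected} and \ref{lem:count} and Proposition~\ref{prop:two},
it is a fence with $n_2 = 2$, so it has four or five elements.

Conversely, an ordinal sum of two antichains is periodic by Proposition~\ref{prop:SP}.
Adding a minimum and a maximum to the four-element fence gives $[2] \times [3]$.
Adding a maximum to the five-element fence with three minimal elements gives the root poset of type $A_3$.
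So these fences and their duals are periodic by Theorem~\ref{thm:known} (a) and Lemma~\ref{lem:sum}.
\qed
\end{demo}

\end{document}
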